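\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\newcommand{\li}{\operatorname{li}}

\begin{document}

\title{On the Fermat equation over an arbitrary totally real field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it Abstract}.
We study the equation $x^p+y^p+z^p=0$ over a totally real field $K$, with no hypothesis on the $S$-units of $K$. For a prime $p$ unramified in $K$, we prove the first case of Fermat's Last Theorem as soon as about $\sqrt{2p}$ consecutive terms of the sequence $\zeta_K(-1),\zeta_K(-3),\dots,\zeta_K(4-p)$ are prime to $p$. The main step is a bound for the number of consecutive even weights at which the finite polylogarithms can vanish. With the modular method, the same condition excludes all non-trivial solutions when $p$ is large and has a prime factor of degree one in $K$. We do not prove that the condition holds for infinitely many $p$. For almost all $p$ we obtain it only with a run that is shorter by a factor $(\log p)^{1/2+\varepsilon}$.

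\section{Introduction}

Fix a totally real number field $K$ of degree $d$. For a prime $p\geq5$, consider the Fermat equation
\begin{equation}\label{fermat}
x^p+y^p+z^p=0,\qquad x,y,z\in K.
\end{equation}
A solution is \emph{non-trivial} if $xyz\neq0$. The asymptotic Fermat conjecture predicts that there are none when $p$ is large in terms of $K$.

Jarvis and Meekin \cite{JM} extended the theorem of Wiles to $\QQ(\sqrt2)$. Freitas and Siksek \cite{FS} gave a criterion for the conjecture in terms of the $S$-unit equation $\lambda+\mu=1$, where $S$ is the set of primes above $2$. It covers five-sixths of the real quadratic fields, and has been taken further by Freitas, Kraus and Siksek \cite{FKS}; see \cite{Sa} for recent work. However, the criterion of \cite{FS} fails whenever $\lambda+\mu=1$ has a solution in units. This happens in every field containing $\sqrt5$ or $\cos(2\pi/7)$.

For such fields it is natural to look for criteria that depend on $p$. Kraus \cite{Kr1} used auxiliary primes $q\equiv1\pmod p$ to treat $\QQ(\sqrt5)$ for $5\le p<10^7$, and gave criteria for the first case over number fields in \cite{Kr2}. Hao and Parry \cite{HP} studied quadratic fields under a regularity condition modelled on Kummer's. Over $\QQ$, Eichler \cite{Ei} had shown that the first case tolerates an index of irregularity of about $\sqrt p$ (see also \cite{Ri}). Both regularity and Eichler's condition concern all the even indices between $2$ and $p-3$.

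We show that about $\sqrt{2p}$ of these indices suffice, over every totally real field.

Let $p\geq5$ be unramified in $K$. For even $k$ with $2\le k\le p-3$, the number $\zeta_K(1-k)$ is rational and $p$-integral. We call $k$ a \emph{regular index} for $(K,p)$ if this number is prime to $p$, and an \emph{irregular index} otherwise. Let $m=m(p)$ be the least even integer with $m^2\geq2p$. Our condition is the following.

\begin{quote}
(R)\quad There are $m$ consecutive even integers in $[2,p-3]$ which are all regular indices for $(K,p)$.
\end{quote}

Let $\pp$ be a prime of $K$ above $p$. A non-trivial solution of \eqref{fermat} is in the \emph{first case at $\pp$} if $v_\pp(x)=v_\pp(y)=v_\pp(z)$, and in the \emph{second case at $\pp$} otherwise.

\begin{theorem}\label{thm1}
Let $K$ be totally real and let $p\geq5$ be a prime unramified in $K$. If {\rm(R)} holds, then no non-trivial solution of \eqref{fermat} is in the first case at any prime above $p$.
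\end{theorem}

Adding the modular method, we obtain a criterion for the whole equation.

\begin{theorem}\label{thm2}
For every totally real field $K$ there is a constant $B_K$ with the following property. Let $p>B_K$ be a prime lying below a prime of $K$ of degree one. If {\rm(R)} holds, then \eqref{fermat} has no non-trivial solutions. In particular, it has none if
\[
p\nmid \zeta_K(-1)\,\zeta_K(-3)\cdots\zeta_K(1-2m).
\]
\end{theorem}

These results stop short of what one would like, namely Fermat's Last Theorem over every $K$ for infinitely many prime exponents. For that it would suffice to know that, for almost all $p$, every even $k\le 2m\sim\sqrt{8p}$ is a regular index. We can prove this only in the range $k\le\sqrt p/(\log p)^{1/2+\varepsilon}$ (Proposition \ref{count}), and we have not been able to remove the logarithmic factor.

\bigskip

Here is the plan of the paper.

Section \ref{prelim} contains the facts that we need about the field $K(\zeta_p)$.

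In Section \ref{kummer} we extend Kummer's congruences to $K$, at each prime above $p$ separately.

In Section \ref{gap} we prove that $m$ consecutive congruences of this kind have only the obvious solutions. This is the main new step.

In Section \ref{first} we deduce Theorem \ref{thm1}, and a corollary of Eichler type.

In Section \ref{modular} we treat the second case and prove Theorem \ref{thm2}.

In Section \ref{almost} we count the primes having a small irregular index.

\section{Preliminaries}\label{prelim}

Throughout, $p\geq5$ is unramified in $K$, and $\zeta$ is a primitive $p$-th root of unity. Put $L=K(\zeta)$. Every prime of $K$ above $p$ is totally ramified in $L$, and
\[
\Delta=\operatorname{Gal}(L/K)=\{\sigma_a: a\in\FF_p^\times\},\qquad \sigma_a(\zeta)=\zeta^a.
\]
The field $L$ is a CM field, with complex conjugation $\sigma_{-1}$. We write $\omega$ for the Teichm\"uller character of $\Delta$, and $M^\chi$ for the $\chi$-eigenspace of a $\ZZ_p[\Delta]$-module $M$. Let $\mathcal A$ be the $p$-part of the class group of $L$.

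The following form of Herbrand's theorem is a consequence of results of Deligne--Ribet and Wiles.

\begin{lemma}\label{herbrand}
Let $k$ be even, with $2\le k\le p-3$. Then $\zeta_K(1-k)$ is $p$-integral. If $k$ is a regular index, then $\mathcal A^{\omega^{1-k}}=0$.
\end{lemma}

\begin{proof}
The character $\omega^k$ is even, non-trivial and of order prime to $p$. By \cite{DR}, the $p$-adic $L$-function $L_p(s,\omega^k)$ of $K$ is a power series in $(1+p)^s-1$ with coefficients in $\ZZ_p$. Its values at $s=0$ and $s=1-k$ are therefore integral and congruent modulo $p$. Since $\omega^{k-1}$ is ramified at every prime above $p$, this reads
\[
L_K(0,\omega^{k-1})\equiv\zeta_K(1-k)\prod_{\pp\mid p}(1-N\pp^{k-1})\equiv\zeta_K(1-k)\pmod p .
\]
Let $\chi\neq\omega$ be an odd character of $\Delta$. It is ramified at all primes above $p$, so Wiles's theorem \cite[Theorem 3]{Wi} applies and gives
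\[
\#\mathcal A^\chi=\#\bigl(\ZZ_p/L_K(0,\chi^{-1})\ZZ_p\bigr).
\]
Now take $\chi=\omega^{1-k}$.
\end{proof}

Let $(x,y,z)$ be a non-trivial solution of \eqref{fermat}, and put $u=-x/y$. In $L$ we have the factorization
\begin{equation}\label{factor}
\prod_{j=0}^{p-1}(1-\zeta^ju)=1-u^p=(-z/y)^p\neq0 .
\end{equation}

\begin{lemma}\label{power}
If $k$ is a regular index, then
\[
\beta_k=\prod_{j=1}^{p-1}(1-\zeta^ju)^{j^{k-1}}
\]
is a $p$-th power in $L$.
\end{lemma}

\begin{proof}
We first show that $p\mid v_\qq(\beta_k)$ for every prime $\qq$ of $L$.

Suppose that $\qq\nmid p$ and $v_\qq(u)\geq0$. The $p$-th roots of unity are distinct modulo $\qq$, so at most one factor in \eqref{factor} has non-zero valuation. That valuation is then a multiple of $p$.

In the remaining cases, $v_\qq(1-\zeta^ju)$ is independent of $j\in\{1,\dots,p-1\}$. If $v_\qq(u)<0$ it equals $v_\qq(u)$, and if $\qq\mid p$ the prime $\qq$ is fixed by $\Delta$. The claim follows, because $\sum_j j^{k-1}\equiv0\pmod p$.

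Thus $\beta_k$ defines an element of the group $\mathcal S\subset L^\times/L^{\times p}$ of classes whose valuations are all divisible by $p$. Reindexing the product gives $\sigma_a(\beta_k)=\beta_k^{a^{1-k}}$ in $\mathcal S$, so $\beta_k\in\mathcal S^{\omega^{1-k}}$. There is an exact sequence of $\FF_p[\Delta]$-modules
\[
0\longrightarrow\OO_L^\times/\OO_L^{\times p}\longrightarrow\mathcal S\longrightarrow\mathcal A[p]\longrightarrow0 .
\]
As $L$ is a CM field, its roots of unity and real units generate a subgroup of index at most $2$ in $\OO_L^\times$. Hence $\omega$ is the only odd character occurring in $\OO_L^\times/\OO_L^{\times p}$. The character $\omega^{1-k}$ is odd and different from $\omega$, and by Lemma \ref{herbrand} it does not occur in $\mathcal A[p]$ either. So $\mathcal S^{\omega^{1-k}}=0$.
\end{proof}

\section{Kummer type congruences}\label{kummer}

For an integer $k\geq1$, the finite polylogarithm of weight $k$ is
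\[
\li_k(T)=\sum_{n=1}^{p-1}\frac{T^n}{n^k}\in\FF_p[T].
\]
For $K=\QQ$ the next result is due to Kummer, in the form given by Mirimanoff (see \cite{Ri}). We use Kummer's method of logarithmic derivatives.

\begin{proposition}\label{congruence}
Let $(x,y,z)$ be a non-trivial solution of \eqref{fermat} in the first case at $\pp$. Let $\ov u$ be the image of $u=-x/y$ in $\FF=\OO_K/\pp$. Then $\ov u\neq0,1$, and $\li_k(\ov u)=0$ for every regular index $k$.
\end{proposition}

\begin{proof}
Both $u$ and $1-u^p$ are units at $\pp$, so $\ov u\neq0,1$.

Let $\OO_\pp$ be the ring of integers of $K_\pp$. The ring of integers of $K_\pp(\zeta)$ is $\OO_\pp[\zeta]$, and there is an isomorphism
\[
\OO_\pp[\zeta]/(p)\cong\FF[s]/(s^{p-1}),\qquad \zeta\longmapsto e^s:=\sum_{n=0}^{p-2}\frac{s^n}{n!}.
\]
Every $p$-th power in this ring is a constant. By Lemma \ref{power}, the element $\beta_k$ is the $p$-th power of a unit of $\OO_\pp[\zeta]$. Its image is therefore a non-zero constant, and the logarithmic derivative of this image vanishes modulo $s^{p-2}$. Since $(e^s)^p=1$, we obtain
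\[
0\equiv\sum_{j=1}^{p-1}j^k\,\frac{\ov ue^{js}}{1-\ov ue^{js}}
\equiv\frac1{1-\ov u^p}\sum_{j=1}^{p-1}j^k\sum_{n=1}^{p}\ov u^ne^{njs}\pmod{s^{p-2}}.
\]
We have $2\le p-1-k\le p-3$. The coefficient of $s^{p-1-k}$ in the double sum is
\[
\frac1{(p-1-k)!}\sum_{j=1}^{p-1}j^{p-1}\sum_{n=1}^{p}\ov u^nn^{p-1-k}
=-\frac{\li_k(\ov u)}{(p-1-k)!},
\]
and it must be zero.
\end{proof}

\section{Consecutive zeros of finite polylogarithms}\label{gap}

If $k$ is even and $2\le k\le p-3$, then $\li_k$ vanishes at $0$ and $\pm1$. We show that $m$ consecutive even weights have no other common zero. We count the zeros of auxiliary polynomials, in the manner of Stepanov \cite{St}. Heath-Brown \cite{HB} applied that method to $\li_1$. Here we fix the argument of the polylogarithms and work with their generating function in the weight.

\begin{proposition}\label{gaplemma}
Let $\FF$ be a field of characteristic $p$, and let $u\in\FF\setminus\{0,1,-1\}$. Let $a\geq0$ be even, with $a+2m\le p-3$. Then at least one of
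\[
\li_{a+2}(u),\ \li_{a+4}(u),\ \dots,\ \li_{a+2m}(u)
\]
is non-zero.
\end{proposition}

\begin{proof}
Suppose that they all vanish.

\medskip
(i) \emph{The generating function.} Put
\[
S(X)=\sum_{j=0}^{p-1}\frac{u^j}{j-X}\in\FF(X).
\]
Its expansion at $0$ is $-1/X+\sum_{k\geq1}\li_k(u)X^{k-1}$. Our assumption gives
\begin{equation}\label{odd}
S(X)-S(-X)=-\frac2X+T(X)+O(X^{a+2m+1}),
\end{equation}
where $T$ is a polynomial of degree at most $a-1$ (and $T=0$ if $a=0$). Shifting the index of summation, we also find
\begin{equation}\label{shift}
S(X)-uS(X-1)=-\frac{1-u^p}{X}.
\end{equation}

\medskip
(ii) \emph{Moving \eqref{odd} to the points $0,1,\dots,m-1$.} Let $V$ be the $\FF$-span of the functions $1/(X-l)$ with $0\le l<m$. Fix $i$ with $0\le i<m$. Apply \eqref{shift} at $X-l$ for $0\le l<i$, and at $l-X$ for $1\le l\le i$. This gives
\[
u^{-i}S(X)\equiv S(X-i),\qquad u^iS(-X)\equiv S(i-X)\pmod V .
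\]
By \eqref{odd}, there is some $R_i\in V$ such that
\begin{equation}\label{moved}
u^{-i}S(X)-u^iS(-X)=R_i(X)+T(X-i)+O\bigl((X-i)^{a+2m+1}\bigr).
\end{equation}

Put $Q(X)=X(X-1)\cdots(X-m+1)$ and
\[
G(X)=(X^p-X)Q(X)S(X),\qquad H(X)=-(X^p-X)Q(X)S(-X).
\]
These are polynomials of degree at most $p+m-1$, and they do not depend on $i$. Also, $P_i(X)=Q(X)\bigl(R_i(X)+T(X-i)\bigr)$ is a polynomial of degree at most $a+m-1$.

Multiply \eqref{moved} by $(X^p-X)Q(X)$, which has a double zero at $i$. Since $X^p-X=(X-i)^p-(X-i)$ and $a+2m+3\le p$, we get
\[
u^{-i}G+u^iH\equiv-(X-i)P_i\pmod{(X-i)^{a+2m+3}}.
\]
The right-hand side has degree at most $a+m$. Put $D=a+m+1$, and let $A$ and $B$ be the $D$-th derivatives of $G$ and $H$. They have degree at most $p-2$, and
\begin{equation}\label{AB}
C_i:=u^{-i}A+u^iB\equiv0\pmod{(X-i)^{m+2}}\qquad(0\le i<m).
\end{equation}

\medskip
(iii) \emph{The polynomial $A$ is zero.} Consider the Wronskian
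\[
W=AB'-A'B=u^i(C_iB'-C_i'B).
\]
By \eqref{AB}, it is divisible by $Q^{m+1}$. Since $\deg W<2p<m(m+1)$, we have $W=0$.

Suppose that $A\neq0$. Then $B/A$ has derivative zero, so it lies in $\FF(X^p)$. Its degree as a rational function is less than $p$, so it is a constant $\lambda$. Hence $C_i=(u^{-i}+\lambda u^i)A$.

Because $u^2\neq1$, the factor $u^{-i}+\lambda u^i$ cannot vanish for two consecutive values of $i$. So \eqref{AB} shows that $A$ has at least $m(m+2)/2>p$ zeros, counted with multiplicity. This exceeds its degree. Therefore $A=0$.

\medskip
(iv) \emph{Conclusion.} The $D$-th derivative of $X^n$ is zero only if the least non-negative residue of $n$ modulo $p$ is less than $D$. Hence
\[
G=G_0+X^pG_1,\qquad\deg G_0\le a+m,\quad\deg G_1\le m-1 .
\]
On the other hand, the definition of $G$ gives $G(j)=Q(j)u^j$ for $j=0,\dots,p-1$. Thus
\[
Q(j)u^j=G_0(j)+jG_1(j)\qquad(0\le j\le p-1).
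\]
Apply the forward difference in $j$ to this identity $D$ times. The right-hand side is a polynomial of degree less than $D$, so it disappears.

The forward difference sends $F(j)u^j$ to $(uF(j+1)-F(j))u^j$. As $u\neq1$, this preserves the degree of the polynomial $F$. We obtain a polynomial of degree exactly $m$ which vanishes at $j=0,\dots,p-1-D$. But $p-D\geq m+2$, so this is impossible.
\end{proof}

\section{The first case of the equation $x^p+y^p+z^p=0$}\label{first}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $(x,y,z)$ be a non-trivial solution in the first case at $\pp$. After scaling, $x$, $y$ and $z$ are units at $\pp$.

By (R) and Proposition \ref{congruence}, the residue $\ov u$ of $-x/y$ is different from $0$ and $1$, and is a zero of $\li_k$ for $m$ consecutive even $k$ in $[2,p-3]$. Proposition \ref{gaplemma} forces $\ov u=-1$, that is, $x\equiv y\pmod\pp$.

The equation is symmetric, so also $y\equiv z\pmod\pp$. Then $3x^p\equiv0\pmod\pp$, which is impossible for $p\geq5$.
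\end{proof}

In particular, we get an analogue over $K$ of Eichler's theorem, with a smaller constant than his.

\begin{corollary}
Suppose that $(K,p)$ has at most $\sqrt{p/8}-2$ irregular indices. Then {\rm(R)} holds, and hence so does the conclusion of Theorem \ref{thm1}.
\end{corollary}

\begin{proof}
The even integers in $[2,p-3]$ contain $\lfloor(p-3)/(2m)\rfloor$ disjoint runs of length $m$. With $r=\sqrt{2p}$ we have $m<r+2$, so
\[
\frac{p-3}{2m}>\frac{r^2-6}{4(r+2)}>\frac r4-1 .
\]
There are thus more than $\sqrt{p/8}-2$ runs, and one of them contains no irregular index.
\end{proof}

\section{A modular approach to the second case}\label{modular}

Condition (R) is not needed for the second case. The argument combines known tools: level lowering as in \cite{FS}, and a comparison of traces at $p$ itself, as in Kraus and Oesterl\'e \cite{KO}.

\subsection{The Frey curve}

Choose a prime ideal not dividing $2$ in each ideal class of $K$. Let $\Sigma$ consist of these primes and the primes above $2$. From now on $p$ is large in terms of $K$. In particular, no prime of $\Sigma$ divides $p$.

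A non-trivial solution of \eqref{fermat} can be scaled so that $x,y,z\in\OO_K$ generate one of the chosen primes. We attach to it the curve
\[
E:\ Y^2=X(X-x^p)(X+y^p),
\]
with $\Delta_E=16(xyz)^{2p}$ and $c_4=16(z^{2p}-x^py^p)$. At a prime $\qq\notin\Sigma$ this model is minimal and $p\mid v_\qq(\Delta_E)$. The reduction at $\qq$ is multiplicative if $\qq\mid xyz$, and good otherwise.

\begin{lemma}\label{lowering}
If $p$ is large in terms of $K$, then $\ov\rho_{E,p}$ is absolutely irreducible, and arises from a Hilbert newform $f$ over $K$ of parallel weight $2$, trivial character and level supported on $\Sigma$. Moreover, $a_\qq(f)\in2\ZZ$ for all $\qq\notin\Sigma$.
\end{lemma}

\begin{proof}
All elliptic curves over $K$ are modular, apart from those with $j$-invariant in a finite set \cite[Theorem 5]{FLHS}. These exceptions give finitely many values of $t=-x^p/y^p$. The non-zero elements $t$ and $1-t$ cannot both be $\pm1$, so one of them is not a root of unity. A fixed such element is a $p$-th power in $K$ for only finitely many $p$. Hence $E$ is modular for large $p$.

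Over a totally real Galois field, and for $p$ large in terms of the field, an elliptic curve which is semistable above $p$ has irreducible mod $p$ representation \cite[Theorem 6]{FS}. We apply this over the Galois closure of $K$. As $\ov\rho_{E,p}$ is odd, it is absolutely irreducible.

The level-lowering theorem \cite[Theorem 7]{FS}, due to Fujiwara, Jarvis and Rajaei, now applies. Its remaining hypotheses hold because $p\geq5$ is unramified in $K$, and $E$ is semistable with $p\mid v_\pp(\Delta_E)$ at every $\pp\mid p$. It removes from the conductor all multiplicative primes at which $p$ divides the valuation of the minimal discriminant. We obtain a newform $f$, and a prime $\varpi\mid p$ of its coefficient field, with $\ov\rho_{E,p}\sim\ov\rho_{f,\varpi}$. The level is supported on $\Sigma$, with exponents bounded in terms of $K$. So $f$ lies in a finite set depending only on $K$.

Suppose that $a_\qq(f)\notin2\ZZ$ for some $\qq\notin\Sigma$. Fix one such $\qq$ for each such form, and take $p$ large enough that $\qq\nmid p$. Then $a_\qq(f)\equiv c\pmod\varpi$, where $c=a_\qq(E)$ or $c=\pm(N\qq+1)$ according to the reduction of $E$. Since $E$ has a point of order $2$, the integer $c$ is even, and $|c|\le N\qq+1$. Thus $p$ divides one of finitely many non-zero integers $\operatorname{Norm}(a_\qq(f)-c)$. This bounds $p$.
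\end{proof}

\subsection{Primes of degree one}

\begin{proposition}\label{second}
Let $p$ be large in terms of $K$, and let $\pp\mid p$ be a prime of degree one. Then no non-trivial solution of \eqref{fermat} is in the second case at $\pp$.
\end{proposition}

\begin{proof}
Otherwise $\pp\mid xyz$, and $E$ has multiplicative reduction over $K_\pp=\QQ_p$. By the theory of the Tate curve, the restriction of $\ov\rho_{E,p}$ to the decomposition group at $\pp$ has semisimplification $\psi\omega\oplus\psi$. Here $\psi$ is unramified and $\psi^2=1$.

Let $f$ be as in Lemma \ref{lowering}. Its level is prime to $\pp$. By local-global compatibility \cite[Theorem 4.3]{Ki}, the representation $\rho_{f,\varpi}$ is crystalline at $\pp$, with Hodge--Tate weights $0,1$ and Frobenius polynomial $X^2-a_\pp(f)X+p$.

If $p\mid a_\pp(f)$, then the reduction of this local representation is irreducible \cite{FL}, contrary to the first paragraph. So it is ordinary. Its reduction then has exactly one unramified constituent, on which Frobenius acts by $a_\pp(f)$ modulo $p$. It follows that $a_\pp(f)\equiv\pm1\pmod p$.

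But $a_\pp(f)$ is an even integer, and $|a_\pp(f)|\le2\sqrt p$ by \cite{Bl}. For $p\geq7$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $B_K\geq5$ so that every prime $p>B_K$ is unramified in $K$ and large enough for Proposition \ref{second}. Let $\pp\mid p$ have degree one. Theorem \ref{thm1} excludes the first case at $\pp$, and Proposition \ref{second} excludes the second.

For the last assertion, enlarge $B_K$ so that $2m\le p-3$, and use the run $2,4,\dots,2m$.
\end{proof}

\section{Regular indices for almost all primes $p$}\label{almost}

We finish by showing how close a counting argument comes to (R). For $K=\QQ$ the following statement is proved in \cite{Ch}, and the same idea works in general.

\begin{proposition}\label{count}
Let $\alpha>1/2$. The number of primes $p\le X$ for which $(K,p)$ has an irregular index $k\le\sqrt p/(\log p)^\alpha$ is $O_{K,\alpha}\bigl(X/(\log X)^{2\alpha}\bigr)$.
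\end{proposition}

\begin{proof}
For even $k\geq2$, the functional equation gives $0<|\zeta_K(1-k)|\le e^{O(k\log k)}$.

Let $w_k$ be the largest integer $w$ such that $\operatorname{Gal}(K(\zeta_w)/K)$ has exponent dividing $k$. Then $w_k\zeta_K(1-k)\in\ZZ$ by \cite{DR}. The group $(\ZZ/w_k\ZZ)^\times$ has exponent dividing $dk$, so each prime power dividing $w_k$ is at most $4dk$. Hence $\log w_k=O(k)$.

It follows that, for $k\le X$, the numerator of $\zeta_K(1-k)$ has $O(k)$ prime factors greater than $\sqrt X$. Summing over $k\ll\sqrt X/(\log X)^\alpha$, and adding the primes up to $\sqrt X$, gives the result.
\end{proof}

So the remaining difficulty lies in one place. Suppose that Proposition \ref{gaplemma} could be proved for $a=0$ with $\sqrt p/(\log p)^{1/2+\varepsilon}$ weights in place of $m$. Then Fermat's Last Theorem would hold over every totally real field for a positive proportion of prime exponents. We do not know how to make this improvement.

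\end{document}
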